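# Zero sums and uniqueness of direct decompositions: an exact criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izhakian, Knebusch and Rowen proved that any two direct decompositions of a module lacking zero sums have a common refinement. We determine how far their hypothesis can be weakened as a condition on the submodule $U$ of additively invertible elements. Over a semiring lacking zero sums, finite decompositions of all modules with invertible part $U$ have isomorphic refinements if and only if every product of two idempotents of $\operatorname{End}U$ is suitable in Nicholson's sense. Sufficiency holds over every semiring. The same criterion characterizes the abelian groups $U$ such that finite decompositions of every group with centre $U$ have isomorphic refinements.

## 1. Introduction

We treat two settings at once. An *object* is either a left module over a fixed semiring $R$, or a group, written additively but not necessarily abelian. For a module put
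$$Z(V)=\{v\in V: v+w=0\text{ for some }w\in V\}.$$
Thus $V$ *lacks zero sums* exactly when $Z(V)=0$. For a group, $Z(V)$ is the centre. In both cases we call $Z(V)$ the *centre*, and $\operatorname{End}Z(V)$ is a ring. Let $\Gamma(V)$ be the set of automorphisms of the form $1+h$, where $h:V\to Z(V)$ is a homomorphism.

Two decompositions $V=\bigoplus_iA_i=\bigoplus_jB_j$ have *isomorphic refinements* if $A_i=\bigoplus_jA_{ij}$ and $B_j=\bigoplus_iB_{ij}$ with $A_{ij}\cong B_{ij}$.

An element $x$ of a ring $S$ is *suitable* if there is an idempotent $p\in Sx$ with $1-p\in S(1-x)$. If every element is suitable, $S$ is an *exchange ring*. A module over a ring has the finite exchange property if and only if its endomorphism ring is an exchange ring [W, N].

### Previously known results

The decomposition theorem of Izhakian, Knebusch and Rowen [IKR, Theorem 2.7 of the first arXiv version] says that if $Z(V)=0$ and $V=A_1\oplus A_2=B_1\oplus B_2$, then
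$$V=\bigoplus_{i,j}(A_i\cap B_j).$$
Later work treats summand absorbing submodules [IKR2]. There is also recent work on common refinements for certain products of monoids with an absorbing element [ABM].

For nonzero centre, the strongest results I know come from the older theory of operator groups and of algebras in the sense of Jónsson and Tarski [JT]. These algebras include modules over semirings.

* Kořínek [Ko], Kurosh [Ku2] and Baer [B1, B3] obtained isomorphic refinements from chain conditions on the centre, or from splitting hypotheses modelled on Fitting's lemma.
* Baer [B2] showed that his strong form of the refinement theory holds in an operator loop whenever it holds in the centre.
* Crawley and Jónsson [CJ] showed that the finite exchange property passes from the centre to the algebra. Hence finite decompositions of $V$ have isomorphic refinements whenever **every** element of $\operatorname{End}Z(V)$ is suitable.

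All of these give sufficient conditions on the centre.

### The new result

Consider the following condition on a ring.

> **(P)** Every product of two idempotents is suitable.

**Main Theorem.** *Work either with modules over a semiring $R$ lacking zero sums, or with groups. Let $U$ be an object that is an abelian group under addition. The following are equivalent.*

1. *$\operatorname{End}U$ satisfies* (P).
2. *Whenever $Z(V)\cong U$ and $V=\bigoplus_{i=1}^mA_i=\bigoplus_{j=1}^nB_j$, there is $\alpha\in\Gamma(V)$ with*
$$V=\bigoplus_{i,j}(A_i\cap\alpha B_j).$$
3. *Whenever $Z(V)\cong U$, any two decompositions $V=A_1\oplus A_2=B_1\oplus B_2$ have isomorphic refinements.*

*The implication $(1)\Rightarrow(2)$ holds over every semiring. It holds for decompositions with arbitrary index sets if $U$ is not a direct sum of infinitely many nonzero subobjects, or if the idempotents of $\operatorname{End}U$ commute.*

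For $U=0$ we have $\Gamma(V)=\{1\}$, and (2) gives the theorem of [IKR]. Condition (P) is strictly weaker than the Crawley–Jónsson hypothesis: for example, it holds for $U=\mathbb Z\oplus\mathbb Z_{(p)}^2$, which lacks the finite exchange property (Section 6). The implication $(3)\Rightarrow(1)$ shows that **no weaker hypothesis on the centre suffices**, even if one asks only for abstract isomorphisms.

The principle of lifting refinements from the centre is due to Baer and to Crawley and Jónsson. To my knowledge, the criterion (P) and its necessity are new in both settings. Infinite decompositions for completely arbitrary $U$ are not classified here.

## 2. Lifting from the centre

A sum of homomorphisms whose images commute with one another elementwise is a homomorphism, and composition distributes over such sums. All sums of homomorphisms below are of this kind, and have finitely many nonzero terms at each element.

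A decomposition $V=\bigoplus A_i$ is described by its projections $e_i$. These are orthogonal idempotents with mutually commuting images and sum $1$. We have $Z(V)=\bigoplus Z(A_i)$, so projections preserve $Z(V)$, as do automorphisms. If the projections of two decompositions commute, the intersections of the summands form a common refinement.

In this section $U=Z(V)$, and $(e_i)$, $(f_j)$ are the projections of decompositions $V=\bigoplus A_i=\bigoplus B_j$ with arbitrary index sets.

**Lemma 1.** *If $h:V\to U$ is a homomorphism and $u=1+h|_U$ is invertible, then $1+h\in\Gamma(V)$. Moreover $\Gamma(V)$ is a group.*

*Proof.* The inverse of $1+h$ is $1-u^{-1}h$. Also $(1+h)(1+k)=1+\bigl(k+h(1+k)\bigr)$. ∎

The next observation is classical.

**Lemma 2.** *If $i\ne k$, then $e_if_je_k$ maps $V$ into $U$.*

*Proof.* For modules, use $\sum_je_if_je_kv=0$.

For groups, take $a\in A_k$ and $b\in A_i$. They commute, so $f_ja$ commutes with $f_jb$. It also commutes with $f_lb$ for $l\neq j$, and hence with $b$. Applying $e_i$ shows that $e_if_ja$ commutes with $b$. So $e_if_ja\in Z(A_i)$. ∎

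**Lemma 3.** *If every $e_i|_U$ commutes with every $f_j|_U$, there is $\beta\in\Gamma(V)$ such that every $e_i$ commutes with every $\beta f_j\beta^{-1}$.*

*Proof.* The maps $e_if_je_k$ with $i\neq k$ have image in $U$ and vanish on $U$. So the composite of any two of them is zero. Put $x_{ij}=e_if_je_i$. Then
$$\delta_{jl}x_{ij}=e_if_jf_le_i=\sum_k(e_if_je_k)(e_kf_le_i)=x_{ij}x_{il}.$$
Thus the $x_{ij}$ are orthogonal idempotents. They have mutually commuting images and sum $1$. The maps $g_j=\sum_ix_{ij}$ are therefore the projections of a decomposition, and they commute with the $e_i$.

Write $f_j=g_j+n_j$, where $n_j=\sum_{i\ne k}e_if_je_k$, and put
$$\beta=\sum_jg_jf_j=1+\sum_jg_jn_j.$$
The last sum has image in $U$ and vanishes on $U$, so $\beta\in\Gamma(V)$ by Lemma 1. Finally, $\beta f_j=g_jf_j=g_j\beta$. ∎

In particular we recover the known fact that
$$Z(V)=0\quad\Longrightarrow\quad A_i=\bigoplus_j(A_i\cap B_j)\ \text{ for all }i.\tag{SR}$$

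## 3. Two idempotents in a ring

Let $S$ be a ring. For an idempotent $e$ write $e'=1-e$.

**Lemma 4.** *Condition* (P) *is equivalent to each of the following.*

* **(W)** *For all idempotents $e,f$, there are orthogonal idempotents $p\in Sfe$ and $q\in Sf'e$ with $p+q=e$.*
* **(C)** *For all idempotents $e,f$, the element $efe$ is suitable in the ring $eSe$.*

*Consequently* (P) *passes to every corner $gSg$ with $g^2=g$.*

*Proof.* (P)⇒(W). Put $w=fe$ and choose an idempotent $p_0\in Sw$ with $1-p_0\in S(1-w)$. Then
$$p_0-w=p_0(1-w)-(1-p_0)w\in S(w-w^2),$$
and $w-w^2=fe'fe=-fe'f'e$. Since $p_0e=p_0$, the element $p=ep_0$ is an idempotent of $eSe$ lying in $Sfe$. Moreover
$$q=e-p=ef'e-e(p_0-w)\in Sf'e.$$

(W)⇒(C). We apply (W) to a new idempotent built from $e$ and $f$. Put
$$x=efe,\quad y=e-x,\quad z=xy,\quad b=efe',\quad a=e'fe,\quad t=e'fe'.$$
The equation $f^2=f$ gives
$$ba=z,\qquad bt=yb,\qquad ta=ay,\qquad ab=t-t^2.$$
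The polynomials $c(T)=3T^2-2T^3$ and $m(T)=3T+4T^2$ satisfy
$$c(T)+c(1-T)=1,\qquad c(T)-c(T)^2=(T-T^2)\,m(T-T^2).$$
Let $g=c(x)+b+a\,m(z)+c(t)$. The four components of $g^2$ relative to $e,e'$ are
$$\begin{aligned}
eg^2e&=c(x)^2+z\,m(z)=c(x),\\
eg^2e'&=(c(x)+c(y))\,b=b,\\
e'g^2e&=a\,m(z)\,(c(x)+c(y))=a\,m(z),\\
e'g^2e'&=ab\,m(ab)+c(t)^2=c(t).
\end{aligned}$$
So $g$ is idempotent. Furthermore
$$ge=c(x)+a\,m(z)\in Sx,\qquad g'e=c(y)-a\,m(z)\in Sy.$$
Condition (W) for the pair $e,g$ gives an idempotent $p\in eSe$ with $p\in Sx$ and $e-p\in Sy$. Multiplying on the left by $e$ shows that $x$ is suitable in $eSe$.

(C)⇒(P). With $x,y$ as above, choose an idempotent $p\in eSe\,x$ with $q=e-p\in eSe\,y$. Since $y=e(1-fe)$, we have $q\in S(1-fe)$. The element $p_0=p+e'fp$ is an idempotent in $Sfe$, and
$$1-p_0=q+e'fq+e'(1-fe)\in S(1-fe).$$

The last assertion holds because (C) visibly passes to corners. ∎

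**Lemma 5.** *Let $e,f$ be idempotents with $efe$ suitable in $eSe$. Let $J$ be the left ideal $Se'fe+Sefe'$. There is a unit $u\in1+J$ such that $ueu^{-1}$ commutes with $f$.*

*Proof.* Put $x=efe$ and $y=ef'e$. Write $e=p+q$ with orthogonal idempotents $p=r_0x$ and $q=s_0y$. We may take $r_0\in pSe$ and $s_0\in qSe$. Set $r=r_0f$ and $s=s_0f'$. Then
$$re=p,\quad r=pr=rf,\qquad se=q,\quad s=qs=sf'.$$
It follows that $rp=p$, $sq=q$ and $rq=sp=0$. Hence $r$ and $s$ are orthogonal idempotents.

Put $\rho=r+s$ and $\varepsilon=fr+f's$. Then $\varepsilon$ commutes with $f$, and
$$\rho e=e,\quad e\rho=\rho,\qquad \varepsilon\rho=\varepsilon,\quad\rho\varepsilon=\rho.$$
So $\varepsilon$ is idempotent, the elements $n_1=\rho-e$ and $n_2=\rho-\varepsilon$ have square zero, and
$$(1-n_1)e=\rho(1-n_1),\qquad(1-n_2)\rho=\varepsilon(1-n_2).$$
Thus $u=(1-n_2)(1-n_1)$ is a unit with $ueu^{-1}=\varepsilon$.

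It remains to show that $n_1,n_2\in J$. We compute modulo $J$, multiplying congruences only on the left. First,
$$r-p=r_0efe'\equiv0,\qquad s-q=-s_0efe'\equiv0,$$
so $n_1\in J$. Next,
$$p-x=py-qx=(r_0-s_0)xy=(r_0-s_0)efe'fe\equiv0.$$
Hence $r\equiv x$ and $s\equiv y$. Therefore
$$n_2=f'r+fs\equiv f'x+fy=(f-f')e'fe\equiv0.\qquad∎$$

## 4. Sufficiency

Here the semiring is arbitrary. Let $U=Z(V)$ and suppose that $S=\operatorname{End}U$ satisfies (P). Let $e_1,\dots,e_m$ and $f_1,\dots,f_n$ be the projections of two decompositions of $V$.

We show by induction on $m+n$, for all such $V$, that some $\alpha\in\Gamma(V)$ makes all $e_i$ commute with all $\alpha f_j\alpha^{-1}$. This proves $(1)\Rightarrow(2)$. The assertion is symmetric in the two decompositions, and is trivial if $m=1$ or $n=1$.

**The case $m=n=2$.** Put $e=e_1|_U$ and $f=f_1|_U$. Lemmas 4 and 5 give a unit
$$u=1+s_1e'fe+s_2efe'\qquad(s_1,s_2\in S)$$
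such that $e$ commutes with $u^{-1}fu$. By Lemma 2,
$$h=s_1\circ(e_2f_1e_1)+s_2\circ(e_1f_1e_2)$$
is a well-defined homomorphism $V\to U$, even though $s_1,s_2$ need not extend to $V$. By Lemma 1, $\gamma=1+h$ lies in $\Gamma(V)$, and it restricts to $u$. The projections $e_i$ and $\gamma^{-1}f_j\gamma$ commute on $U$, so Lemma 3 finishes this case.

**The inductive step.** By symmetry assume $n\ge3$. Merge the last two summands into $B=B_{n-1}\oplus B_n$. By induction, after moving the second decomposition by an element of $\Gamma(V)$, the $e_i$ commute with $f_1,\dots,f_{n-2}$ and with $f_{n-1}+f_n$. Then
$$B=\bigoplus_ie_iB=B_{n-1}\oplus B_n.$$
The ring $\operatorname{End}Z(B)$ is a corner of $S$, so it satisfies (P). Since $m+2<m+n$, induction supplies an element of $\Gamma(B)$ for these two decompositions of $B$. Extend it by the identity on $B_1,\dots,B_{n-2}$. The extension lies in $\Gamma(V)$ and has the required property.

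**Infinite decompositions.** If the idempotents of $S$ commute, Lemma 3 applies directly.

Suppose instead that $U$ is not an infinite direct sum of nonzero subobjects. Then only finitely many $A_i$ and $B_j$ have nonzero centre. In each decomposition, merge the summands with zero centre, and take $\alpha$ from the finite case. The projections onto summands with zero centre vanish on $U$. Hence all the original $e_i$ commute on $U$ with all the $\alpha f_j\alpha^{-1}$, and Lemma 3 applies.

**The implication $(2)\Rightarrow(3)$.** Take $A_{ij}=A_i\cap\alpha B_j$ and $B_{ij}=\alpha^{-1}A_{ij}$. ∎

## 5. Necessity

Now $R$ lacks zero sums, or we work with groups.

Write $\overline V$ for the quotient of $V$ obtained by identifying $v$ with $v+u$ for all $u\in Z(V)$. The class of $0$ is exactly $Z(V)$. This construction respects isomorphisms and direct sums. For modules, $Z(\overline V)=0$ always holds.

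We first build objects with centre $U$ for which we can prescribe which endomorphisms of $U$ extend to homomorphisms into $U$.

**Lemma 6.** *Let $\varphi:U\to Y$ be a homomorphism of objects that are abelian groups under addition, and let $\kappa$ be an infinite cardinal. There is an object $K$ such that:*

* (a) *$Z(K)=U$ and $Z(\overline K)=0$;*
* (b) *an endomorphism of $U$ extends to a homomorphism $K\to U$ if and only if it equals $\psi\varphi$ for some homomorphism $\psi:Y\to U$;*
* (c) *every nonzero direct summand of $\overline K$ has cardinality at least $\kappa$.*

*Proof for modules.* Let $F$ be free with basis $(b_\nu)_{\nu<\kappa}$, and put $X=Y\oplus F$. Let $L\subseteq R\oplus X$ be the submodule generated by the elements $t_x=(1,x)$ for $x\in X$. In $L$ we have
$$t_x+t_{x'}=t_{x+x'}+t_0,\qquad rt_x+t_0=t_{rx}+rt_0.\tag{$*$}$$
Let $K$ be the quotient of $U\oplus L$ by the congruence generated by
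$$u+t_x\sim t_{x+\varphi u}\qquad(u\in U,\ x\in X).$$
Explicitly, this is the equivalence relation generated by the moves
$$v+r(u+t_x)\longleftrightarrow v+rt_{x+\varphi u}\qquad(v\in U\oplus L,\ r\in R).$$
The moves preserve the $R$-coordinate and the $F$-coordinate. We call the former the *degree* $d$. Both coordinates are therefore defined on $K$.

(a) Since $R$ lacks zero sums, $\sum r_it_{x_i}$ has degree zero only if all $r_i=0$. For the same reason, a move between elements of degree zero has $r=0$ and is trivial. So $U$ embeds in $K$ as $d^{-1}(0)$. Additively invertible elements have degree zero, whence $Z(K)=U$.

(b) Given $\sigma:K\to U$, put $\psi(y)=\sigma(t_y)-\sigma(t_0)$ for $y\in Y$. By $(*)$, $\psi$ is $R$-linear. The relation $u+t_0=t_{\varphi u}$ gives $\sigma|_U=\psi\varphi$.

Conversely, given $\psi$, send $u\in U$ to $\psi\varphi u$, and send an element of $L$ to $\psi$ of its $Y$-coordinate. This respects the defining relations.

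(c) Both coordinates descend to $\overline K$, where only $0$ has degree zero. Define an endomorphism of $\overline K$ by $\theta(v)=d(v)t_0$. The $t_x$ generate $\overline K$, and $t_x+t_x=t_0+t_{2x}$. So for each $v\in\overline K$ there is $v'$ with $v+v=\theta(v)+v'$.

Let $\overline K=N\oplus N'$, and let $\pi$ be the projection onto $N'$. For $v\in N$ we get $\pi\theta(v)+\pi v'=0$. As $\overline K$ lacks zero sums, $\theta(v)\in N$. Likewise $\theta$ preserves $N'$, so $\theta\pi=\pi\theta$.

Now let $0\neq v\in N$ and put $r=d(v)\ne0$. Then $rt_0\in N$, and for each $\nu$,
$$\theta\pi(rt_{b_\nu})=\pi(rt_0)=0.$$
Since $\theta$ preserves degree, $\pi(rt_{b_\nu})=0$. Thus $N$ contains all the elements $rt_{b_\nu}$. They are distinct, because their $F$-coordinates $rb_\nu$ are distinct.

*Proof for groups.* Let $K_0=(U\oplus Y\oplus U)\rtimes\mathbb Z$, where a generator of $\mathbb Z$ acts by
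$$(u,y,w)\mapsto(u+w,\ y-\varphi w,\ w).$$
Identify $U$ with its first copy, which is central. Every homomorphism $K_0\to U$ kills the commutators $(w,-\varphi w,0)$, so its restriction to $U$ factors through $\varphi$. Conversely, $(u,y,w)\mapsto\psi(\varphi u+y)$ is invariant under the action, and so extends to $K_0$.

Choose a group $T$ of cardinality $\kappa$ and form the amalgamated free product
$$K=K_0*_U(U\times T).$$
Every homomorphism $K_0\to U$ extends to $K$ by sending $T$ to zero. This gives (b).

The subgroup $U$ is central in $K$, and $K/U=(K_0/U)*T$. A free product of two nontrivial groups has trivial centre and is directly indecomposable [BL]. This gives (a) and (c). ∎

### Proof of $(3)\Rightarrow(1)$

Let $e,f$ be idempotents of $S=\operatorname{End}U$. By Lemma 4 it suffices to verify (W) for them. Put $e_1=e$, $e_2=e'$, $f_1=f$ and $f_2=f'$.

**Step 1: the object.** For $i,j\in\{1,2\}$, apply Lemma 6 to
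$$\varphi_{ij}=(1-e_i,\,1-f_j):U\to U\oplus U.$$
We obtain objects $K_{ij}$ with
$$\{\sigma|_U:\sigma\in\operatorname{Hom}(K_{ij},U)\}=S(1-e_i)+S(1-f_j).\tag{$**$}$$
Put $M_{ij}=\overline{K_{ij}}$. Construct the four objects in turn, each time taking $\kappa$ larger than the cardinalities of those already built. Then no nonzero direct summand of one $M_{ij}$ is isomorphic to a direct summand of another.

Let $V$ be the quotient of $\bigoplus K_{ij}$ by the central subgroup
$$\Bigl\{(u_{ij})\in U^4:\sum u_{ij}=0\Bigr\}.$$
Each $K_{ij}$ embeds in $V$, and the four copies of $U$ are identified. Homomorphisms defined on the $K_{ij}$ that agree on $U$ and have mutually commuting images glue to a homomorphism on $V$. The quotient $V/U=\bigoplus M_{ij}$ has zero centre. Hence $Z(V)=U$ and $\overline V=\bigoplus M_{ij}$.

**Step 2: the decompositions.** By $(**)$, the map $1-e_i$ extends to a homomorphism $\lambda_{ij}:K_{ij}\to U$. After composing with $1-e_i$, we may assume its image lies in $(1-e_i)U$. Then $\lambda_{ij}$ is an idempotent endomorphism of $K_{ij}$ with central image. So $\lambda_{ij}$ and $1-\lambda_{ij}$ are complementary projections of $K_{ij}$.

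On $K_{ij}$ define
$$E_i=1-\lambda_{ij},\qquad E_{3-i}=\lambda_{ij}.$$
In all four cases $E_1|_U=e_1$ and $E_2|_U=e_2$. These maps therefore glue to complementary projections $E_1,E_2$ of $V$. Their images give a decomposition
$$V=A_1\oplus A_2,\qquad\overline{A_i}=M_{i1}\oplus M_{i2}.$$
The same construction with the $f_j$ gives
$$V=B_1\oplus B_2,\qquad\overline{B_j}=M_{1j}\oplus M_{2j}.$$

**Step 3: what a refinement forces.** By (3), $A_1=P_1\oplus P_2$, where $P_j$ is isomorphic to a direct summand of $B_j$.

By (SR) in $\overline{A_1}$, the object $N=\overline{P_1}\cap M_{12}$ is a direct summand of both $\overline{P_1}$ and $M_{12}$. It is therefore isomorphic to a direct summand of $\overline{B_1}$. By (SR) in $\overline{B_1}$, we have $N\cong N_1\oplus N_2$ with $N_i$ a direct summand of $M_{i1}$. Each $N_i$ is also isomorphic to a direct summand of $M_{12}$, so it is zero by Step 1.

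Hence $N=0$, and (SR) gives $M_{12}\subseteq\overline{P_2}$. Symmetrically, $M_{11}\subseteq\overline{P_1}$.

Let $\pi_1,\pi_2$ be the projections of $V=P_1\oplus P_2\oplus A_2$ onto $P_1,P_2$. The two inclusions show that
$$\pi_1(K_{12})\subseteq U,\qquad\pi_2(K_{11})\subseteq U.$$
The restrictions $p=\pi_1|_U$ and $q=\pi_2|_U$ are orthogonal idempotents with sum $e$. By $(**)$,
$$p\in Se'+Sf,\qquad q\in Se'+Sf'.$$
Since $p=pe$ and $q=qe$, we obtain $p\in Sfe$ and $q\in Sf'e$. This is (W), and the Main Theorem is proved. ∎

The hypothesis on $R$ cannot simply be omitted from this implication. For $R=\mathbb Z$ every module equals its centre. So $U=\mathbb Z^2$ satisfies (3), although it fails (P) by the next proposition.

## 6. Explicit classifications

A module over a semiring that is a group under addition is a module over the ring of differences of that semiring, with the same endomorphisms. For $\mathbb N_0$ this ring is $\mathbb Z$, and for $\mathbb R_{\ge0}[t]$ it is $\mathbb R[t]$.

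**Proposition 7.**

* (a) *If $U=W^n$ with $n\ge2$, then $\operatorname{End}U$ satisfies* (P) *if and only if $W$ has the finite exchange property.*
* (b) *If $U$ is finitely generated over a non-local principal ideal domain $k$, then $\operatorname{End}_kU$ satisfies* (P) *if and only if $\operatorname{rank}U\le1$.*
* (c) *Let $U=G_1^{n_1}\oplus\dots\oplus G_l^{n_l}$, where the $G_i$ are pairwise non-isomorphic nonzero subgroups of $\mathbb Q$. Then $\operatorname{End}U$ satisfies* (P) *if and only if every $G_i$ with $n_i\ge2$ is isomorphic to $\mathbb Q$ or to some $\mathbb Z_{(p)}$.*

*Proof.* (a) Put $E=\operatorname{End}W$. If $E$ is an exchange ring, so is $M_n(E)$ [W, N]. Conversely, (P) passes to the corner $M_2(E)$. For $x\in E$, the matrices
$$e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad f=\begin{pmatrix}x&1\\x-x^2&1-x\end{pmatrix}$$
are idempotent, and (C) says that $x$ is suitable.

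(b) A domain has only trivial idempotents, so it is an exchange ring exactly when it is local. If the rank is at least $2$, then $M_2(k)$ is a corner of $\operatorname{End}U$, and (P) fails by (a).

Suppose the rank is at most $1$, and let $x$ be a product of two idempotents. It acts as $0$ or $1$ on $U$ modulo torsion. So $z=x-x^2$ has image of finite length, and Fitting's argument gives an $x$-invariant decomposition $U=\ker z^n\oplus\operatorname{im}z^n$ for large $n$. On the second summand $x$ is invertible, hence suitable. On the first, $z$ is nilpotent, so there is an idempotent $p\in x+\mathbb Z[x]z$. Then $p\in\mathbb Z[x]x$ and $1-p\in\mathbb Z[x](1-x)$. Thus $x$ is suitable.

(c) Two subgroups of $\mathbb Q$ admitting nonzero homomorphisms in both directions are isomorphic. So $S=\operatorname{End}U$ is block triangular, and has a nilpotent ideal $N$ with
$$S/N=\prod_iM_{n_i}(E_i),\qquad E_i=\operatorname{End}G_i\subseteq\mathbb Q.$$

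Idempotents lift modulo $N$, so (P) passes from $S$ to $S/N$. Conversely, suppose $w$ is suitable modulo $N$, with the required idempotent represented by $sw$. It lifts to an idempotent $p\in\mathbb Z[sw]sw\subseteq Sw$. Since $N$ is nilpotent, $Sp+S(1-w)=S$. The existence of such a $p$ is equivalent to suitability of $w$ [N, Proposition 1.1]. So (P) also passes from $S/N$ to $S$.

A factor with $n_i=1$ satisfies (P) trivially. By (a), a factor with $n_i\geq2$ satisfies (P) exactly when $E_i$ is local, that is, when $E_i$ is $\mathbb Q$ or $\mathbb Z_{(p)}$. This happens exactly when $G_i$ is isomorphic to $\mathbb Q$ or $\mathbb Z_{(p)}$. ∎

Combined with the Main Theorem, part (a) gives a converse to the Crawley–Jónsson refinement theorem: an abelian group $W$ has the finite exchange property if and only if finite decompositions of every group with centre $W\oplus W$ have isomorphic refinements.

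We also obtain an exact Krull–Schmidt theorem.

**Corollary 8.** *Let $U$ be an abelian group such that $\operatorname{End}U$ has no infinite set of orthogonal idempotents. The following are equivalent:*

* *$\operatorname{End}U$ satisfies* (P);
* *in every commutative monoid with unit group $U$, finite decompositions into indecomposables are unique up to isomorphism and order;*
* *the same uniqueness holds in every group with centre $U$.*

*For finitely generated $U$, these hold exactly when $\operatorname{rank}U\le1$.*

*Proof.* Commutative monoids are the $\mathbb N_0$-modules, so (P) gives uniqueness in both settings by the Main Theorem.

If (P) fails, Section 5 gives an object $V$ with two decompositions that have no isomorphic refinements. It suffices to show that every direct summand of $V$ is a finite direct sum of indecomposables.

The four $M_{ij}$ are indecomposable. For groups this was shown in Lemma 6. For $R=\mathbb N_0$, the proof of Lemma 6(c) shows that every nonzero summand contains a positive multiple of $t_0$, so any two nonzero summands meet nontrivially.

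Suppose some summand of $V$ is not a finite direct sum of indecomposables. Splitting it repeatedly produces nonzero summands $W_1,W_2,\dots$ with orthogonal projections. By (SR), at most four of them have $\overline{W_n}\ne0$. The others lie in $U$, and give infinitely many orthogonal idempotents in $\operatorname{End}U$. This is a contradiction. ∎

**Example.** In rank two, uniqueness already fails for finitely generated cancellative monoids. The following is modelled on Kurosh's example for groups [Ku1]. For $n\geq2$ put
$$C_n=(\{0\}\times\mathbb Z)\cup\bigl(\mathbb Z_{>0}\times\tfrac1n\mathbb Z\bigr)\subseteq\mathbb Q^2.$$
Any two nonzero elements of $\overline{C_n}$ have a common positive multiple, so $\overline{C_n}$ is indecomposable. Every homomorphism $C_n\to\mathbb Z$ sends $(0,1)$ into $n\mathbb Z$, so the unit group does not split off. Hence $C_n$ is indecomposable.

However, the homomorphism $C_2\oplus C_3\to\mathbb Z$ given by $((m,q),(m',q'))\mapsto2q+3q'$ is surjective on units. So $C_2\oplus C_3$ has a direct summand $\mathbb Z$, which is isomorphic to neither $C_2$ nor $C_3$.
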